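\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The optimal rate of stability for an inclusion\\ in an elastic body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the determination of an inclusion in a homogeneous isotropic elastic body from the Dirichlet-to-Neumann map. The Lam\'e moduli of the inclusion are constant and unknown, and satisfy no order relation with those of the body. For inclusions of class $C^{k,\alpha}$, $k\ge1$, we prove that an error $\epsilon$ in the data causes an error at most $C|\log\epsilon|^{-(k+\alpha)}$ in the interface and in the moduli. Examples show that this rate for the interface is optimal. We also obtain H\"older stability for analytic inclusions, and logarithmic stability with an explicit exponent for Lipschitz inclusions. The proofs use singular solutions with a complex pole and their first variation under a displacement of the interface.
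\end{abstract}

\section{Introduction}

Let a bounded domain $\Omega\subset\R^3$ be occupied by a homogeneous isotropic elastic material with tensor $\C$, except for an open set $D\subset\Omega$, where the tensor is another constant isotropic tensor $\A$. A boundary displacement $g$ produces the displacement $u$ solving
\begin{equation}\label{eq:dir}
\dv\big((\C+(\A-\C)\chi_D)\nabla u\big)=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega .
\end{equation}
The Dirichlet-to-Neumann map $\Lambda$ sends $g$ to the boundary traction of $u$. We ask how accurately $D$ is determined when $\Lambda$ is known up to an error $\epsilon$.

Uniqueness for problems of this kind goes back to Isakov \cite{Is} for conductors and to Ikehata, Nakamura and Tanuma \cite{INT} for elastic bodies. Alessandrini and Di Cristo \cite{ADC} proved logarithmic stability for conductors. For \eqref{eq:dir}, with $\A$ known and inclusions of class $C^{1,\alpha}$, Alessandrini, Di Cristo, Morassi and Rosset \cite[Theorem 3.1]{ADMR} proved
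\begin{equation}\label{eq:old}
d_H(\partial D_1,\partial D_2)\le C|\log\epsilon|^{-\eta}
\end{equation}
for some $\eta\in(0,1]$ depending on the a-priori data. This was extended to variable moduli by Morassi and Rosset \cite{MR}, and to time-harmonic waves and local data by Foschiatti, Morassi, Rosset and Sincich \cite{FMRS}. In these results the exponent comes from an iteration of three-spheres inequalities and is not identified.

Lipschitz stability is known for piecewise constant moduli on a given partition \cite{BFV}, and for polyhedral inclusions under a monotonicity condition \cite{Aetal}. Monotonicity methods give reconstruction procedures \cite{EGH,GHP}. The recent global uniqueness and stability theorems for the Lam\'e moduli \cite{OAI,DD} require smooth coefficients and do not apply to \eqref{eq:dir}.

In the opposite direction, Di Cristo and Rondi \cite{DCR}, following Mandache \cite{Ma}, showed for conductors that a logarithm is unavoidable. In three dimensions their inclusions of class $C^m$ are at a distance of order $|\log\epsilon|^{-3m}$. To our knowledge the correct exponent has not been determined, either for conductors or for elastic bodies.

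In this paper we determine it for \eqref{eq:dir}. In the class of \cite{ADMR} the best exponent in \eqref{eq:old} is $1+\alpha$, and in the class $C^{k,\alpha}$ it is $k+\alpha$. The tensor $\A$ need not be known. These rates, and a H\"older rate for analytic inclusions, follow from one inequality,
\begin{equation}\label{eq:intro}
d\le C\epsilon\, e^{C\vartheta/d},
\end{equation}
where $d$ is the Hausdorff distance between the two interfaces and $\vartheta$ measures the difference between their normals. We also prove \eqref{eq:old} for inclusions that are only Lipschitz. Exponents that increase with the smoothness are known in the Gel'fand--Calder\'on problem for potentials \cite{No}, by a different method.

We keep the scheme of \cite{Is,ADC,ADMR}, in which an upper and a lower bound for the response to a singular source are compared. The steps are as follows.

i) We use point forces and centres of dilatation as sources, and measure the response at the source point. Diagonal entries of the response to point forces can vanish for different materials \cite[Section 10.1]{ADMR}. We show that the two kinds of source together always identify the material of a half-space. Divergence-free fields are also used to isolate the shear modulus in \cite{GHP}.

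ii) We move the pole along a complex normal line, using the classical holomorphic extension of the Kelvin matrix. Propagation of smallness then reduces to a harmonic measure estimate in the plane. At distance $h$ from the interface it gains the factor $\epsilon^{ch}$.

iii) We stop the pole at a distance $h$ comparable with $d/\vartheta$, which is much larger than $d$. At this scale the two interfaces look like parallel planes, and the difference of the responses is the derivative of the half-space response under translation. Derivatives with respect to the interface are also the basic tool in the polyhedral case \cite{Aetal}.

iv) For optimality we compare an inclusion having $N$-fold symmetry with its rotation by $\pi/N$. This is close in spirit to the oscillating cavities of \cite{AR} and to the explicit potentials of \cite{Ma}.

Unlike those of \cite{ADMR}, our constants are obtained partly by compactness. Step ii) uses the homogeneity of the background, so the settings of \cite{MR,FMRS} with variable moduli or nonzero frequency are not covered.

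Sections \ref{s:not} and \ref{s:res} contain the assumptions and the results. Sections \ref{s:met} and \ref{s:sing} collect the geometric and analytic tools. In Section \ref{s:main} the stability theorems are deduced from two bounds, which are proved in Sections \ref{s:up} and \ref{s:low}. Section \ref{s:half} treats the half-space, Section \ref{s:ex} the examples and Section \ref{s:loc} local data. The metric lemmas are proved in Section \ref{s:metp}.

\section{Notation and a-priori information}\label{s:not}

\subsection{Notation and definitions}

We write $x=(x',x_3)\in\R^2\times\R$. Balls in $\R^3$ are denoted by $B_r(x)$, with $B_r=B_r(0)$, and $B'_r$ is the disc of radius $r$ centred at $0\in\R^2$. We set
\[
E^r=\{x:\dist(x,E)<r\},\qquad H=\{x_3<0\}.
\]
The dot product of vectors or matrices is bilinear, also for complex entries. An isotropic tensor $\C X=\lambda(\operatorname{tr}X)Id+\mu(X+X^T)$ is identified with the pair $(\lambda,\mu)$. The strongly convex tensors form the set $\mathcal S=\{\mu>0,\ 2\mu+3\lambda>0\}$.

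\begin{definition}\label{def}
Suppose that for every boundary point $P$ of an open set $E$ there is a cartesian frame with origin $P$, called a \emph{local frame}, in which
\[
E\cap B_{\rho_0}=\{x\in B_{\rho_0}:x_3<\varphi(x')\},\qquad \varphi(0)=0,
\]
with $\varphi$ defined on $B'_{\rho_0}$. We say that $E$ is, with constants $\rho_0,M_0$,
\begin{itemize}
\item \emph{Lipschitz}, if $\varphi$ has Lipschitz constant at most $M_0$;
\item \emph{of class $C^{k,\alpha}$}, where $k\ge1$ and $0<\alpha\le1$, if $\nabla\varphi(0)=0$ and
\[
\textstyle\sum_{i=0}^k\rho_0^i\|\nabla^i\varphi\|_\infty+\rho_0^{k+\alpha}[\nabla^k\varphi]_\alpha\le M_0\rho_0;
\]
\item \emph{analytic}, if $\nabla\varphi(0)=0$ and $|\partial^j\varphi|\le M_0\,j!\,\rho_0^{1-|j|}$ for all multi-indices $j$.
\end{itemize}
\end{definition}

After multiplying $M_0$ by a fixed constant, the last two classes are contained in the class $C^{1,\alpha}$, which is contained in the Lipschitz class.

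We shall use the \emph{two-constants theorem} \cite[Section 4.3]{Ra} in the following form. Let $G$ be holomorphic in a bounded plane domain $U$, and let $I\subset U$ be a closed segment. If $|G|\le M$ in $U$ and $|G|\le qM$ on $I$, with $q\le1$, then $|G|\le Mq^{\omega}$ in $U\setminus I$. Here $\omega$ is the harmonic measure of $I$ in $U\setminus I$.

\subsection{A-priori information}

i) \emph{Domain.} $\Omega$ is a domain with Lipschitz boundary contained in $B_{R\rho_0}$. The space $H^{1/2}(\partial\Omega)$ carries the quotient norm of $H^1(\Omega)$.

ii) \emph{Inclusion.} An inclusion is a nonempty open set $D\subset\Omega$, Lipschitz with constants $\rho_0,M_0$, such that $\R^3\setminus\overline D$ is connected. It may be disconnected and may touch $\partial\Omega$.

iii) \emph{Material.} The tensor $\C=(\lambda,\mu)\in\mathcal S$ is given. The tensor $\A$ of the inclusion belongs to a given compact set $\mathcal M\subset\mathcal S\setminus\{\C\}$.

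The hypotheses of \cite{ADMR} imply i)--iii). The \emph{a-priori data} are $\rho_0,M_0,R,\C,\mathcal M$ and, where relevant, $k,\alpha$. The letters $C,c,\gamma$ denote positive constants depending only on these data. Except in Theorem \ref{th:opt} and its proof, we dilate so that $\rho_0=1$.

\section{Formulation of the inverse problem and stability results}\label{s:res}

Let $(D_j,\A_j)$, $j=1,2$, satisfy ii) and iii), and put $\C_j=\C+(\A_j-\C)\chi_{D_j}$. The map $\Lambda_j:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ is defined by
\[
\langle\Lambda_jg,\phi\rangle=\int_\Omega\C_j\nabla u\cdot\nabla\phi,\qquad\phi\in H^1(\Omega),
\]
where $u$ solves \eqref{eq:dir} for $(D_j,\A_j)$. We assume
\begin{equation}\label{eq:eps}
\|\Lambda_1-\Lambda_2\|\le\epsilon,\qquad 0<\epsilon<1,
\end{equation}
and we write
\[
d=d_H(\partial D_1,\partial D_2),\qquad\delta=|\A_1-\A_2|,\qquad K=\overline{D_1\cup D_2}.
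\]

\begin{theo}\label{th:main}
Assume {\rm i)--iii)} and \eqref{eq:eps}.
\begin{enumerate}
\item[\rm(a)] If $D_1,D_2$ are of class $C^{k,\alpha}$ with constants $\rho_0,M_0$, then
\[
d+\delta\le C|\log\epsilon|^{-(k+\alpha)}.
\]
\item[\rm(b)] If they are analytic with constants $\rho_0,M_0$, then $d+\delta\le C\epsilon^\gamma$.
\item[\rm(c)] With no further regularity,
\[
d\le C|\log\epsilon|^{-\eta},\qquad \eta=\frac2\pi\arctan\frac1{M_0}.
\]
\end{enumerate}
\end{theo}

Parts (a) and (b) follow from the next theorem. Let $\nu_j$ be the outer unit normal to $D_j$, and set
\[
\vartheta=\sup\{|\nu_1(P_1)-\nu_2(P_2)|:\ P_j\in\partial D_j,\ |P_1-P_2|\le2d\}.
\]

\begin{theo}\label{th:freq}
Assume {\rm i)--iii)} and \eqref{eq:eps}, and let $D_1,D_2$ be of class $C^{1,\alpha}$ with constants $\rho_0,M_0$. Then $\delta\le C(d+\epsilon)$. If $d>0$, then \eqref{eq:intro} holds.
\end{theo}

\begin{theo}[Optimality]\label{th:opt}
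Fix $\Omega$, $\C$, a tensor $\A\in\mathcal M$ and $M_0>0$. Consider either the class $C^{k,\alpha}$, with $m=k+\alpha$, or the Lipschitz class, with $m=1$. If $\rho_0$ is small enough, there is $c>0$ with the following property. For every small $\epsilon$ there are two inclusions of this class, with constants $\rho_0,M_0$ and with $\A_1=\A_2=\A$, such that \eqref{eq:eps} holds and
\[
d\ge c|\log\epsilon|^{-m}.
\]
In the analytic class the same holds with $d\ge c\epsilon^{\gamma'}$ for some $\gamma'<1$.
\end{theo}

\begin{rem}
In every class $C^{k,\alpha}$, $k\ge1$, the modulus of continuity for the interface is thus determined up to a constant factor. In the Lipschitz class we obtain only that the best exponent lies between $\frac2\pi\arctan(1/M_0)$ and $1$. These bounds agree as $M_0\to0$, but we do not know the best exponent for fixed $M_0$.
\end{rem}

\section{Metric lemmas}\label{s:met}

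The following lemmas are proved in Section \ref{s:metp}.

\begin{lem}\label{l:conn}
There is $h_0\in(0,1)$, depending only on $M_0$, such that $\{\dist(\cdot,D)>h\}$ is connected for every inclusion $D$ and every $h\in[0,h_0]$. If $d\le h_0$, then
\begin{equation}\label{eq:near}
K\subset\{\dist(\cdot,D_1)\le d\},\qquad|B_r(x)\cap(D_1\triangle D_2)|\le Cdr^2\quad(x\in\R^3,\ 0<r\le1).
\end{equation}
\end{lem}

\begin{lem}\label{l:comp}
Every sequence of inclusions has a subsequence such that $d_H(\partial D_n,\partial D)\to0$ and $\chi_{D_n}\to\chi_D$ a.e. The limit $D\subset B_R$ is a nonempty Lipschitz open set, and $\R^3\setminus\overline D$ is connected.
\end{lem}

\begin{lem}\label{l:chart}
There are $d_0,r_0>0$, depending only on the a-priori data, such that the following holds if $D_1,D_2$ are of class $C^{1,\alpha}$ and $d\le d_0$. In a local frame of $D_1$ at any $P\in\partial D_1$, each $D_j$ coincides in $B_{2r_0}$ with a subgraph $\{x_3<\varphi_j(x')\}$, and $\psi=\varphi_1-\varphi_2$ satisfies
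\begin{equation}\label{eq:psi}
|\psi|\le2d,\qquad|\nabla\psi|\le C\vartheta\qquad\text{in }B'_{r_0}.
\end{equation}
Moreover,
\begin{equation}\label{eq:theta}
\vartheta\le Cd^{1-\frac1{k+\alpha}}\ \text{ in the class }C^{k,\alpha},\qquad\vartheta\le Cd|\log d|\ \text{ in the analytic class}.
\end{equation}
\end{lem}

\section{Singular solutions}\label{s:sing}

Let $\mathcal H=\{z\in L^6(\R^3):\nabla z\in L^2(\R^3)\}$, a space of vector fields. Let $E\subset\R^3$ be measurable, let $\A\in\mathcal S$, and put $\C_E=\C+(\A-\C)\chi_E$. Given a real or complex field $v$ with $\nabla v\in L^2(E)$, Korn's inequality provides a unique $z[v]\in\mathcal H$ such that
\begin{equation}\label{eq:z}
\int_{\R^3}\C_E\nabla z[v]\cdot\nabla\phi=-\int_E(\A-\C)\nabla v\cdot\nabla\phi\qquad\text{for all }\phi\in\mathcal H.
\end{equation}
It satisfies $\|\nabla z[v]\|_{L^2(\R^3)}\le C\|\nabla v\|_{L^2(E)}$. The \emph{total field} $u[v]=v+z[v]$ solves $\dv(\C_E\nabla u)=0$ wherever $v$ solves the Lam\'e system $\dv(\C\nabla v)=0$. Define
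\[
S(v,w)=\int_E(\A-\C)\nabla u[v]\cdot\nabla w=\int_E(\A-\C)\nabla v\cdot\nabla w-\int_{\R^3}\C_E\nabla z[v]\cdot\nabla z[w].
\]
This bilinear form is symmetric, and $|S(v,w)|\le C\|\nabla v\|_{L^2(E)}\|\nabla w\|_{L^2(E)}$.

For two pairs $(E_j,\A_j)$, with the corresponding $\C_j,z_j,u_j,S_j$, we have
\begin{equation}\label{eq:diff}
(S_1-S_2)(v,w)=\int_{\R^3}(\C_1-\C_2)\nabla u_1[v]\cdot\nabla u_2[w].
\end{equation}
Indeed, \eqref{eq:z} can be written as $\int\C\nabla z_j\cdot\nabla\phi=-\int(\C_j-\C)\nabla u_j\cdot\nabla\phi$. Therefore
\[
\int(\C_j-\C)\nabla u_1[v]\cdot\nabla u_2[w]=S_j(v,w)-\int\C\nabla z_1[v]\cdot\nabla z_2[w],\qquad j=1,2,
\]
and we subtract.

Let $\Gamma$ be the Kelvin matrix of $\C$. It is a linear combination of $|x|^{-1}Id$ and $|x|^{-3}x\otimes x$. We use two kinds of source, labelled by $p\in\{1,3\}$:
\[
V=\Gamma e_l,\ \ l=1,2,3\quad(p=1),\qquad\qquad V=\nabla|x|^{-1}\quad(p=3).
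\]
For $p=1$, every expression that is bilinear in $V$ or in its total fields is summed over $l$. The entries of $\nabla V$ have the form
\begin{equation}\label{eq:form}
\Pi(x)\,(x\cdot x)^{-5/2},\qquad \Pi\text{ a homogeneous polynomial of degree }5-\sigma,\quad\sigma=\tfrac{p+3}2 .
\end{equation}
For $y\notin\overline E$ put
\[
F_p(y;E,\A)=S\big(V(\cdot-y),V(\cdot-y)\big),\qquad f_p=F_p(\cdot\,;E_1,\A_1)-F_p(\cdot\,;E_2,\A_2).
\]
Unless we say otherwise, $E_j=D_j$. By isotropy and homogeneity,
\begin{equation}\label{eq:scale}
F_p(Ty;TE,\A)=t^{-p}F_p(y;E,\A)\qquad\text{for every similarity $T$ of ratio $t$}.
\end{equation}
If $Y$ is a complex vector with $|Y-y|\le|x-y|/4$, then $\re\,(x-Y)\cdot(x-Y)\ge\frac7{16}|x-y|^2$. Hence $V(x-Y)$ is holomorphic in $Y$, solves the Lam\'e system in $x$, and satisfies
\begin{equation}\label{eq:cplx}
|\nabla V(x-Y)|\le C|x-y|^{-\sigma}.
\end{equation}
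In particular, $F_p$ is real analytic outside $\overline E$.

\begin{lem}\label{l:cont}
Suppose that $\chi_{E_n}\to\chi_E$ a.e., that $\A_n\to\A$ in $\mathcal S$, and that $\inf_n\dist(y,E_n)>0$. Then $z_n[V(\cdot-y)]\to z[V(\cdot-y)]$ in $\mathcal H$, and $F_p(y;E_n,\A_n)\to F_p(y;E,\A)$.
\end{lem}
\begin{proof}
With $v=V(\cdot-y)$ we have $\int\C_{E_n}\nabla(z_n-z)\cdot\nabla\phi=\int(\C_E-\C_{E_n})\nabla(v+z)\cdot\nabla\phi$. By dominated convergence, $(\C_E-\C_{E_n})\nabla(v+z)\to0$ in $L^2$. Both claims follow.
\end{proof}

The next proposition is proved in Section \ref{s:half}. Put $s_p(\A)=F_p(e_3;H,\A)$.

\begin{prop}\label{p:half}
The map $s=(s_1,s_3):\mathcal S\to\R^2$ is injective, and $s(\C)=0$. Let $\A\in\mathcal S$, and let $u$ be the total field of $V(\cdot-e_3)$ for $(H,\A)$. If $\mathbb B\neq0$ is an isotropic tensor, then $\int_H\mathbb B\nabla u\cdot\nabla u\ne0$ for at least one $p\in\{1,3\}$.
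\end{prop}

The following is a version of Isakov's argument. It applies to unbounded sets as well.

\begin{lem}\label{l:uniq}
Let $E_1,E_2$ be nonempty open sets that are locally subgraphs of Lipschitz functions, with $\R^3\setminus\overline{E_j}$ connected. Let $\A_1,\A_2\in\mathcal S\setminus\{\C\}$. If $f_1=f_3=0$ in a ball disjoint from $\overline{E_1\cup E_2}$, then $E_1=E_2$ and $\A_1=\A_2$.
\end{lem}
\begin{proof}
By analyticity, $f_1=f_3=0$ in a component $\mathcal G$ of $\R^3\setminus\overline{E_1\cup E_2}$. Suppose that $\partial\mathcal G$ contains a point outside $\overline{E_2}$. This point lies on $\partial E_1$, and near it $\mathcal G$ coincides with $\R^3\setminus\overline{E_1}$. By Rademacher's theorem there is a nearby point $P\in\partial E_1$ with a tangent plane. Let $\nu$ be the outer normal at $P$. As $t\to0^+$, the sets $(E_1-P)/t$ converge to a half-space and the sets $(E_2-P)/t$ converge to the empty set. By \eqref{eq:scale} and Lemma \ref{l:cont},
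\[
0=t^pf_p(P+t\nu)\to s_p(\A_1),\qquad p=1,3 .
\]
This contradicts Proposition \ref{p:half}. By symmetry, $\partial\mathcal G\subset\overline{E_1}\cap\overline{E_2}$. So $\mathcal G$ is open and closed in each of the connected sets $\R^3\setminus\overline{E_j}$, and therefore $E_1=E_2$. The same limit at a point of the common boundary now gives $s(\A_1)=s(\A_2)$.
\end{proof}

\begin{lem}\label{l:qual}
Let $y_0=(R+2)e_3$. Under \eqref{eq:eps}, $|f_p|\le C\epsilon$ in $B_1(y_0)$. Moreover, $d+\delta\to0$ as $\epsilon\to0$, uniformly over all admissible pairs.
\end{lem}
\begin{proof}
If $u_j$ solves $\dv(\C_j\nabla u_j)=0$ in $\Omega$, Alessandrini's identity \cite{Al} reads
\begin{equation}\label{eq:al}
\langle(\Lambda_1-\Lambda_2)u_1,u_2\rangle=\int_\Omega(\C_1-\C_2)\nabla u_1\cdot\nabla u_2 .
\end{equation}
For $y\in B_1(y_0)$ the fields $u_j[V(\cdot-y)]$ are such solutions, and they are bounded in $H^1(\Omega)$. The first claim follows from \eqref{eq:diff}.

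Now take a sequence of pairs with $\epsilon\to0$. By Lemmas \ref{l:comp} and \ref{l:cont}, a subsequence converges to a pair for which $f_1=f_3=0$ in $B_1(y_0)$. By Lemma \ref{l:uniq} the two limit sets and the two limit tensors coincide.
\end{proof}

For $C^{1,\alpha}$ inclusions we use the estimate of Li and Nirenberg \cite{LN}, see also \cite[Lemma 5.2]{ADMR}, combined with Poincar\'e's inequality. There is $\alpha'>0$ such that every solution of $\dv(\C_j\nabla u)=0$ in $B_r(x)$, $r\le1$, satisfies
\begin{equation}\label{eq:LN}
\|\nabla u\|_{L^\infty(B)}+r^{\alpha'}[\nabla u]_{\alpha',B\cap D_j}+r^{\alpha'}[\nabla u]_{\alpha',B\setminus\overline{D_j}}\le Cr^{-3/2}\|\nabla u\|_{L^2(B_r(x))},
\end{equation}
where $B=B_{r/2}(x)$.

\begin{lem}\label{l:layer}
Let $D_1,D_2$ be of class $C^{1,\alpha}$, with $d\le h_0$, and let $0<r\le1$. If $T\subset D_1\triangle D_2$ is measurable and $\dv(\C_j\nabla u_j)=0$ in $T^r$, then
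\begin{equation}\label{eq:layer}
\int_T|\nabla u_1||\nabla u_2|\le C\frac dr\|\nabla u_1\|_{L^2(T^r)}\|\nabla u_2\|_{L^2(T^r)}.
\end{equation}
If $v,w$ solve the Lam\'e system in $K^r$, then
\begin{equation}\label{eq:apriori}
|(S_1-S_2)(v,w)|\le C\Big(\frac dr+\delta\Big)\|\nabla v\|_{L^2(K^r)}\|\nabla w\|_{L^2(K^r)}.
\end{equation}
\end{lem}
\begin{proof}
Cover $T$ by balls $B_{r/2}(x_i)$, $x_i\in T$, whose doubles have bounded overlap. In each ball use \eqref{eq:LN} and the measure bound in \eqref{eq:near}. Summing by the Cauchy--Schwarz inequality gives \eqref{eq:layer}. For \eqref{eq:apriori}, insert into \eqref{eq:diff} the decomposition
\begin{equation}\label{eq:split}
\C_1-\C_2=(\chi_{D_1}-\chi_{D_2})(\A_1-\C)+\chi_{D_2}(\A_1-\A_2),
\end{equation}
and apply \eqref{eq:layer} to the first term.
\end{proof}

\section{Proof of the stability theorems}\label{s:main}

We treat the two regularity classes together by setting
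\[
\begin{array}{llll}
\E(h)=1,&\beta=1/\eta,&\Phi(t)=M_0t&\text{in the Lipschitz case},\\[2pt]
\E(h)=d/h+\delta,&\beta=1,&\Phi(t)=M_0t^{1+\alpha}&\text{in the $C^{1,\alpha}$ case}.
\end{array}
\]
Let $c_0=1/(8+16M_0)$. For $P\in\partial D_1$, let $\nu$ be the vector $e_3$ of a local frame at $P$.

\begin{theo}[Upper bound]\label{th:up}
There is $h_1>0$, depending only on the a-priori data, with the following property. Assume \eqref{eq:eps} with $\epsilon\le\E(1)$. Let $P\in\partial D_1$, $0<h\le h_1$ and $d\le c_0h$. Then, for $p=1,3$,
\[
h^p|f_p(y)|\le C\,\E(h)\Big(\frac\epsilon{\E(1)}\Big)^{ch^\beta}\qquad\text{for all }y\in B_{c_0h}(P+h\nu).
\]
\end{theo}

In what follows we omit the index of sequences. We label the two inclusions so that
\begin{equation}\label{eq:P}
\dist(P,\partial D_2)=d\qquad\text{for some }P\in\partial D_1,
\end{equation}
and we use this point $P$.

\begin{theo}[Lower bound]\label{th:low}
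Consider a sequence of pairs of class $C^{1,\alpha}$ with $0<d+\delta\to0$, and numbers $h\to0^+$ with $d/h\to0$. Assume one of the conditions
\[
{\rm(A)}\ \ \frac d{h\delta}\to0,\qquad\qquad{\rm(B)}\ \ \frac{h\delta}d\to0\ \text{ and }\ \frac{h\vartheta}d\to0 .
\]
Then
\[
\liminf\ \max_{p=1,3}\frac{h^p|f_p(P+h\nu)|}{d/h+\delta}>0 .
\]
\end{theo}

\begin{proof}[Proof of Theorem \ref{th:freq}]
By Theorem \ref{th:up}, a sequence as in Theorem \ref{th:low} cannot satisfy
\begin{equation}\label{eq:contra}
h\log\frac{d+\delta}\epsilon\to+\infty .
\end{equation}

Suppose that $\delta/(d+\epsilon)\to\infty$ along a sequence. Since $\delta$ is bounded, $\epsilon\to0$. Hence $d+\delta\to0$ by Lemma \ref{l:qual}. Choose
\[
h=(d/\delta)^{1/2}+\big(\log(\delta/\epsilon)\big)^{-1/2}.
\]
Then $h\to0$ and $d/h\to0$, and both (A) and \eqref{eq:contra} hold. This is impossible, so $\delta\le C(d+\epsilon)$.

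Next suppose that $d>0$ and that, along a sequence,
\[
L:=\frac d{d+\vartheta}\log\frac d\epsilon\to+\infty .
\]
Then $d/\epsilon\to\infty$, so $\epsilon\to0$ and $d+\delta\to0$. We have $\vartheta\to0$ by \eqref{eq:theta}, and $\delta\le Cd$ by the first part. Choose
\[
\kappa=L^{-1/2}+(d+\vartheta)^{1/2},\qquad h=\frac{\kappa d}{d+\vartheta}.
\]
Then $\kappa\to0$ and
\[
h\le\kappa,\qquad \frac dh\le(d+\vartheta)^{1/2},\qquad\frac{h\delta}d\le C\kappa,\qquad\frac{h\vartheta}d\le\kappa,\qquad h\log\frac d\epsilon\ge L^{1/2}.
\]
So (B) and \eqref{eq:contra} hold, which is again impossible. Thus $L\le C$, that is, $\log(d/\epsilon)\le C(1+\vartheta/d)$. This is \eqref{eq:intro}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $d+\delta$ is bounded, we may assume that $\epsilon$ is small. By Lemma \ref{l:qual}, $d$ is then small too. In (a) and (b) it suffices to estimate $d$, assumed positive, because $\delta\le C(d+\epsilon)$.

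(a) Let $m=k+\alpha$. By \eqref{eq:intro} and \eqref{eq:theta},
\[
|\log\epsilon|\le|\log d|+C+Cd^{-1/m}\le Cd^{-1/m}.
\]

(b) In the same way, $|\log\epsilon|\le C|\log d|$.

(c) Suppose that $d|\log\epsilon|^\eta\to\infty$ along a sequence. Then $\epsilon\to0$ and $d\to0$. Take $P$ as in \eqref{eq:P} and $h=d/c_0$, so that $h^\beta|\log\epsilon|\to\infty$. Work in the local frame at $P$, and dilate by the factor $1/h$.

Apply the Arzel\`a--Ascoli theorem to the graph representing $\partial D_1$ at $P$, and to the graph representing $\partial D_2$ at a point nearest to $P$. Along a subsequence, the sets $D_j/h$ converge a.e.\ to sets $E_j$, and their boundaries converge locally uniformly. Each $E_j$ is, in a suitable frame, the subgraph of a Lipschitz function on $\R^2$. We may also assume that the tensors $\A_j$ converge in $\mathcal M$. By \eqref{eq:P},
\[
0\in\partial E_1,\qquad\dist(0,\partial E_2)=c_0 .
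\]
We have $\dist(e_3,D_1/h)\ge8c_0$. By \eqref{eq:near}, the ball $B_{c_0}(e_3)$ therefore stays at distance at least $6c_0$ from $K/h$. By Theorem \ref{th:up}, \eqref{eq:scale} and Lemma \ref{l:cont}, the functions $f_1,f_3$ of the limit pair vanish in this ball. Lemma \ref{l:uniq} gives $E_1=E_2$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th:up}}\label{s:up}

Put $q=\epsilon/\E(1)\le1$. If $v$ solves the Lam\'e system in $K^r$, $r\le1$, then
\begin{equation}\label{eq:both}
|(S_1-S_2)(v,v)|\le C\,\E(r)\|\nabla v\|^2_{L^2(K^r)}.
\end{equation}
In the Lipschitz case this is the boundedness of $S_j$, and in the $C^{1,\alpha}$ case it is \eqref{eq:apriori}. Set $\rho=\min\{h_0,c_0/2\}$. We take $h_1\le\rho/4$, so that $d\le\rho/4$.

\medskip\noindent\textbf{Step 1.} \emph{If $y$ belongs to $\mathcal O=\{\dist(\cdot,D_1)>\rho/2\}\cap B_{R+4}$, then}
\begin{equation}\label{eq:holder}
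|f_p(y)|\le C\,\E(1)\,q^\gamma .
\end{equation}

The set $\mathcal O$ is connected by Lemma \ref{l:conn}, and its distance from $K$ is at least $\rho/4$ by \eqref{eq:near}. Let $r=\rho/128$. By \eqref{eq:cplx} and \eqref{eq:both}, $f_p$ extends holomorphically to the complex ball of radius $4r$ about any $y\in\mathcal O$, and it is bounded there by $C\E(1)$.

For a real unit vector $e$, apply the two-constants theorem to $\zeta\mapsto f_p(y+\zeta e)$ in the disc $|\zeta|<4r$, with the segment $[-r,r]$. We obtain
\[
\sup_{B_{2r}(y)}|f_p|\le(C\E(1))^{1-\tau_0}\Big(\sup_{B_r(y)}|f_p|\Big)^{\tau_0},
\]
with an absolute constant $\tau_0\in(0,1)$. A maximal $r/3$-separated subset of $\mathcal O$ has at most $C$ points. Since $\mathcal O$ is connected, any of its points can be joined to $y_0$ by at most $C$ steps of length at most $r$ between points of $\mathcal O$. Iterating from Lemma \ref{l:qual} gives \eqref{eq:holder}.

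\medskip\noindent\textbf{Step 2.} \emph{Complex poles.} Use the local frame at $P$, and write $y=he_3+\xi$ with $|\xi|<c_0h$. Introduce the convex plane domains
\[
U=\{\zeta:\ |\zeta|<\tfrac14,\ \re\zeta>\Phi(|\im\zeta|)\},\qquad U_h=\tfrac h2+U .
\]
We claim that $g(\zeta)=f_p(\xi+\zeta e_3)$ extends holomorphically from the real points of $U_h$ to all of $U_h$, and that
\begin{equation}\label{eq:growth}
|g(\zeta)|\le C\,\E(h)\,h^{-p}\,(|\zeta|/h)^{16}.
\end{equation}

For $X\in\R^3$ put $a=a(X)=X_3+i|X'|$. Then $|a|=|X|$, the map $X\mapsto a$ is $1$-Lipschitz, and
\begin{equation}\label{eq:fact}
Q(X,\zeta):=(X-\zeta e_3)\cdot(X-\zeta e_3)=(\zeta-a)(\zeta-\bar a).
\end{equation}
Let $\zeta\in U_h$, so that $h/2\le|\zeta|\le1/2$. For $X\in\overline{D_1}$ we have
\begin{equation}\label{eq:sep}
|\zeta-a|,\ |\zeta-\bar a|\ge4c_0h .
\end{equation}
This is clear if $|X|\ge1$. If $|X|<1$, consider the function $w\mapsto\re w-\Phi(|\im w|)$. It has Lipschitz constant at most $1+2M_0$ in the unit disc, it exceeds $h/2$ at $\zeta$, and it is nonpositive at $a$ and $\bar a$. This proves \eqref{eq:sep}.

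Now let $x\in K^{c_0h}$ and $X=x-\xi$. By \eqref{eq:near}, $\dist(X,D_1)<3c_0h$. Hence
\[
|\zeta-a|,\ |\zeta-\bar a|\ge\max\{c_0h,\ |X|-|\zeta|\}\ge c\,(h+|X|)\frac h{|\zeta|}.
\]
The last inequality follows by treating the cases $|X|\le2|\zeta|$ and $|X|>2|\zeta|$ separately.

Thus $Q(X,\cdot)$ has no zero in the convex set $U_h$, and it has a unique holomorphic square root that is positive for real $\zeta$. This root depends smoothly on $X$. It defines fields $v_\zeta(x)=V(x-\xi-\zeta e_3)$ on $K^{c_0h}$ that are holomorphic in $\zeta$. They solve the Lam\'e system for real $\zeta$, and hence for all $\zeta\in U_h$.

We also have $|X|+|\zeta|\le2(h+|X|)|\zeta|/h$. So \eqref{eq:form} and \eqref{eq:fact} give
\[
|\nabla v_\zeta(x)|\le C(|\zeta|/h)^8(h+|X|)^{-\sigma},\qquad\|\nabla v_\zeta\|^2_{L^2(K^{c_0h})}\le C(|\zeta|/h)^{16}h^{-p}.
\]
Therefore $g(\zeta)=(S_1-S_2)(v_\zeta,v_\zeta)$ is holomorphic, and \eqref{eq:both} with $r=c_0h$ gives \eqref{eq:growth}.

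\medskip\noindent\textbf{Step 3.} \emph{Let $\omega$ be the harmonic measure of $I=[\frac18,\frac16]$ in $U\setminus I$. Then $\omega(t)\ge ct^\beta$ for $0<t\le c$.}

The domain $U$ depends only on $M_0$ and $\alpha$. In the Lipschitz case it is a sector of half-opening $\arctan(1/M_0)=\pi/(2\beta)$. The map $\zeta\mapsto\zeta^\beta$ sends it onto a half-disc, and Hopf's lemma gives the claim.

In the $C^{1,\alpha}$ case use the harmonic function
\[
b(\zeta)=\re\big(\zeta+A\zeta^{1+\alpha}\big),\qquad A=\frac{2M_0}{\sin(\alpha\pi/2)}.
\]
As $\zeta\to0$ along $\partial U$, we have $\re\zeta\le M_0|\zeta|^{1+\alpha}$ and $|\arg\zeta|\to\pi/2$. Consequently $b(\zeta)\le(-M_0+o(1))|\zeta|^{1+\alpha}$. Fix $r_1<1/8$ such that $b<0$ on $\partial U\cap\{0<|\zeta|\le r_1\}$. The part of $U\cap\{|\zeta|=r_1\}$ where $b\ge0$ is compact in $U\setminus I$, so $\omega\ge cb$ on that arc. By the maximum principle, $\omega\ge cb$ in $U\cap\{|\zeta|<r_1\}$. Finally, $b(t)\ge t$ for $t>0$.

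\medskip\noindent\textbf{Step 4.} \emph{Conclusion.} Let $G(\zeta)=h^p(h/\zeta)^{16}g(\zeta)$. By \eqref{eq:growth}, $|G|\le C\E(h)$ in $U_h$.

For $\zeta\in\frac h2+I$, the argument proving \eqref{eq:sep} gives $\dist(\zeta e_3,D_1)\ge c_0$. Hence $\xi+\zeta e_3\in\mathcal O$, and \eqref{eq:holder} gives
\[
|G(\zeta)|\le C\E(1)q^\gamma\le C\E(h)q^\gamma .
\]
We decrease $h_1$ so that Step 3 applies at $t=h/2$. The two-constants theorem then yields
\[
h^p|f_p(y)|=|G(h)|\le C\E(h)\,q^{\gamma\omega(h/2)}\le C\E(h)\,q^{ch^\beta}.\qquad\square
\]

\section{Proof of Theorem \ref{th:low}}\label{s:low}

It suffices to show that every subsequence has a further subsequence along which the quotient has a positive limit. We may therefore assume that $\A_1,\A_2\to\A\in\mathcal M$.

Use the local frame at $P$, and put $E_j=D_j/h$ and $\tau=d/h$. By Lemma \ref{l:chart}, in any fixed bounded set $E_j$ is eventually the subgraph of $\varphi_j(hX')/h$. These functions tend to zero locally uniformly, because $|\varphi_1(x')|\le M_0|x'|^{1+\alpha}$ and $|\psi|\le2d$.

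Let $u_j$ be the total field of $V(\cdot-e_3)$ for $(E_j,\A_j)$, and let $u$ be that for $(H,\A)$. By Lemma \ref{l:cont},
\begin{equation}\label{eq:L2}
\nabla(u_j-u)\to0\quad\text{in }L^2(\R^3).
\end{equation}
By \eqref{eq:scale}, \eqref{eq:diff} and \eqref{eq:split}, $h^pf_p(P+h\nu)=I_p+R_p$, where
\[
I_p=\int(\chi_{E_1}-\chi_{E_2})(\A_1-\C)\nabla u_1\cdot\nabla u_2,\qquad R_p=\int_{E_2}(\A_1-\A_2)\nabla u_1\cdot\nabla u_2 .
\]
Eventually $\dist(e_3,E_1\cup E_2)\ge1/2$. Applying \eqref{eq:layer} with $r=h/4$ and rescaling, we find $|I_p|\le C\tau$. Clearly $|R_p|\le C\delta$.

\medskip\noindent\emph{Case} (A). Here $\tau=o(\delta)$. Along a subsequence, $(\A_1-\A_2)/\delta\to\mathbb B$ with $|\mathbb B|=1$. By \eqref{eq:L2},
\[
\frac{I_p+R_p}{\tau+\delta}\to\int_H\mathbb B\nabla u\cdot\nabla u .
\]
By Proposition \ref{p:half}, this is nonzero for some $p$.

\medskip\noindent\emph{Case} (B). Here $\delta=o(\tau)$, and we must find the limit of $I_p/\tau$. The signed vertical gap between $\partial E_1$ and $\partial E_2$, divided by $\tau$, equals $\psi(hX')/d$. By \eqref{eq:psi}, its gradient is at most $Ch\vartheta/d\to0$. By \eqref{eq:P} and \eqref{eq:psi}, $d\le|\psi(0)|\le2d$. So, along a subsequence,
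\begin{equation}\label{eq:gap}
\psi(hX')/d\to\ell\quad\text{locally uniformly},\qquad\ell\text{ constant},\quad1\le|\ell|\le2 .
\end{equation}

Let $Z_L=\{|X'|<L,\ |X_3|<L\}$, $L>3$. By \eqref{eq:layer}, the contribution to $I_p/\tau$ from outside $Z_L$ is at most
\[
C\|\nabla u_1\|_{L^2(|X|>L-1)}\|\nabla u_2\|_{L^2(|X|>L-1)}.
\]
By \eqref{eq:L2}, this tends to zero as $L\to\infty$, uniformly along the sequence.

Let $\nabla u^-$ and $\nabla u^+$ be the traces of $\nabla u$ on $\{X_3=0\}$ from below and from above. By the rescaled estimate \eqref{eq:LN}, near this plane the gradients $\nabla u_j$ are bounded and equicontinuous on each side of $\partial E_j$. Combined with \eqref{eq:L2}, this has the following consequence. At points of $E_j$ tending to $(X',0)$, $\nabla u_j$ tends to $\nabla u^-(X')$. At points outside $\overline{E_j}$ tending to $(X',0)$, it tends to $\nabla u^+(X')$.

If $\ell>0$, the layer between the two graphs lies in $E_1\setminus E_2$. If $\ell<0$, it lies in $E_2\setminus E_1$. In both cases one gradient tends to $\nabla u^-$ and the other to $\nabla u^+$. We integrate first in $X_3$ and use \eqref{eq:gap}, dominated convergence and the symmetry of $\A-\C$. Then we let $L\to\infty$. This gives
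\begin{equation}\label{eq:J}
\frac{I_p}\tau\to\ell J_p,\qquad J_p=\lim_{L\to\infty}\int_{|X'|<L}(\A-\C)\nabla u^-\cdot\nabla u^+\,dX' .
\end{equation}

The number $J_p$ depends only on $\C$ and $\A$. To compute it, repeat the argument for $E_1=\{X_3<\tau\}$ and $E_2=H$, both with the tensor $\A$. The estimates \eqref{eq:LN} and \eqref{eq:layer} hold for these sets as well, and $\ell=1$. By \eqref{eq:diff} and \eqref{eq:scale}, in this case
\[
I_p=\big((1-\tau)^{-p}-1\big)s_p(\A).
\]
Hence $J_p=p\,s_p(\A)$. Returning to the original sequence, we conclude that
\[
\frac{I_p+R_p}{\tau+\delta}\to\ell\,p\,s_p(\A).
\]
Since $\A\ne\C$, this is nonzero for some $p$ by Proposition \ref{p:half}. \hfill$\square$

\section{The half-space and proof of Proposition \ref{p:half}}\label{s:half}

Write $\A=(\lambda',\mu')$, $q_\pm(x)=|x\mp e_3|^{-1}$ and $\varkappa=(\lambda+3\mu)/(\lambda+\mu)>0$.

\medskip\noindent\emph{The centre of dilatation.} In $\{x_3>0\}$ consider the classical image field (cf.\ \cite{MC})
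\[
W=\varkappa\,(\partial_1q_-,\partial_2q_-,-\partial_3q_-)+2x_3\nabla\partial_3q_- .
\]
We have $\Delta W=4\nabla\partial_3^2q_-$ and $\dv W=2(1-\varkappa)\partial_3^2q_-$. Since $(\lambda+\mu)(1-\varkappa)=-2\mu$, the field $W$ solves the Lam\'e system. On $\{x_3=0\}$ direct differentiation gives
\[
W=\varkappa\nabla q_+,\qquad(\C\nabla W)e_3=-2\mu\nabla\partial_3q_+ .
\]
The field $\nabla q_+$ is a divergence-free gradient. Away from $e_3$ it solves the Lam\'e system for both materials, with tractions $2\mu\nabla\partial_3q_+$ and $2\mu'\nabla\partial_3q_+$. So the total field for $p=3$ is
\begin{equation}\label{eq:dil}
u=a\nabla q_+\ \text{ in }H,\qquad u=\nabla q_++bW\ \text{ in }\{x_3>0\},
\end{equation}
provided that $a=1+\varkappa b$ and $\mu'a=\mu(1-b)$. These conditions give
\[
a=\frac{\mu(1+\varkappa)}{\mu+\varkappa\mu'}>0,\qquad s_3(\A)=2\mu(1+\varkappa)\frac{\mu'-\mu}{\mu+\varkappa\mu'}\int_H|\nabla^2q_+|^2 .
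\]
Thus $s_3$ is independent of $\lambda'$ and strictly increasing in $\mu'$.

\medskip\noindent\emph{The point force.} Let $u^l$ be the total field of $\Gamma(\cdot-e_3)e_l$. We claim that $\dv u^3\not\equiv0$ in $H$.

Exchange the two half-spaces and the two materials in \eqref{eq:dil}. We obtain a solution of $\dv(\C_H\nabla\tilde u)=0$ in $\R^3\setminus\{-e_3\}$. It equals $a'\nabla q_-$ in $\{x_3>0\}$, with $a'>0$, and it equals $\nabla q_-$ plus a smooth solution in $H$.

Let $\varrho$ be a smooth function of integral one, radial about $-e_3$ and supported in $B_{1/2}(-e_3)$. In $\tilde u$ replace the term $\nabla q_-$ by $\nabla(\varrho*|x|^{-1})$. This changes nothing outside $B_{1/2}(-e_3)$. Now $\tilde u\in\mathcal H$ and
\[
\dv(\C_H\nabla\tilde u)=-4\pi(\lambda'+2\mu')\nabla\varrho .
\]
On the other hand, $-\dv(\C_H\nabla u^3)$ is the point force $e_3$ applied at the point $e_3$. We test each equation with the other solution. This is legitimate, since $\tilde u$ is smooth near $e_3$ and $\nabla u^3$ is locally integrable. We find
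\[
-\frac{a'}4=\tilde u(e_3)\cdot e_3=\int\C_H\nabla u^3\cdot\nabla\tilde u=-4\pi(\lambda'+2\mu')\int\varrho\,\dv u^3,
\]
which proves the claim. By \eqref{eq:diff} and Lemma \ref{l:cont},
\begin{equation}\label{eq:dl}
\frac{\partial s_1}{\partial\lambda'}=\sum_{l=1}^3\int_H(\dv u^l)^2>0 .
\end{equation}

\medskip\noindent\emph{Conclusion.} The value of $s_3$ determines $\mu'$. For fixed $\mu'$ the admissible $\lambda'$ form an interval, so by \eqref{eq:dl} the value of $s_1$ determines $\lambda'$. Hence $s$ is injective, and $s(\C)=0$ by definition.

Finally let $\mathbb B=(\dot\lambda,\dot\mu)\ne0$. For $p=3$ we have $\int_H\mathbb B\nabla u\cdot\nabla u=2\dot\mu a^2\int_H|\nabla^2q_+|^2$, which is nonzero if $\dot\mu\neq0$. If $\dot\mu=0$, then for $p=1$ the integral equals $\dot\lambda\,\partial s_1/\partial\lambda'\ne0$. \hfill$\square$

\section{Examples and proof of Theorem \ref{th:opt}}\label{s:ex}

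Here constants may depend on $\Omega$. We may assume that $0\in\Omega$. By interior analyticity there is $a>0$, with $\overline{B_{2a}}\subset\Omega$, such that the following holds. If $v\in H^1(\Omega)$ solves the Lam\'e system and $v_n$ is its Taylor polynomial of degree $n$ at $0$, then
\begin{equation}\label{eq:taylor}
\|\nabla(v-v_n)\|_{L^\infty(B_{2a})}\le C2^{-n}\|v\|_{H^1(\Omega)}.
\end{equation}
Indeed, a cut-off of $v$ is a Kelvin potential whose density vanishes near $0$, so \eqref{eq:cplx} and Cauchy's estimates apply. The polynomial $v_n$ also solves the Lam\'e system.

For a large integer $N$ and $0<t\le1/N$, let
\[
D_{1},D_2=\big\{r\theta:\ |\theta|=1,\ 0\le r<a\big(1\pm t\,Y_N(\theta)\big)\big\},\qquad Y_N(\theta)=\re(\theta_1+i\theta_2)^N,
\]
both with the tensor $\A$. Let $R_\phi$ be the rotation by $\phi$ about the $x_3$-axis. Then $R_{2\pi/N}D_1=D_1$ and $R_{\pi/N}D_1=D_2$. The two radial functions are uniformly Lipschitz. They differ by at most $2at$, and by exactly $2at$ at $\theta=e_1$. Hence
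\begin{equation}\label{eq:dt}
ct\le d\le Ct .
\end{equation}

\begin{lem}\label{l:ex}
We have $\|\Lambda_1-\Lambda_2\|\le C2^{-N/2}$. If the sets $D_j$ remain in a fixed class $C^{1,\alpha}$, then $\|\Lambda_1-\Lambda_2\|\le Cd\,2^{-N/2}$.
\end{lem}
\begin{proof}
Let $n=\lfloor N/2\rfloor-2$, and let $v,w$ be polynomial fields of degree at most $n$. The rotated field $v^\phi(x)=R_\phi v(R_{-\phi}x)$ is a trigonometric polynomial in $\phi$ of degree at most $n+1$. By isotropy, $S_1(v^\phi,w^\phi)$ is the form of the inclusion $R_{-\phi}D_1$ evaluated at $(v,w)$. It is therefore a trigonometric polynomial of degree at most $2n+2<N$ with period $2\pi/N$, so it is constant. Comparing $\phi=0$ with $\phi=-\pi/N$, we obtain
\begin{equation}\label{eq:cancel}
S_1(v,w)=S_2(v,w)\qquad\text{for all polynomial fields of degree at most }n .
\end{equation}

Now let $u_j$ solve \eqref{eq:dir} for $D_j$, with Dirichlet data of norm one. Define $z_j\in\mathcal H$ by
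\[
\int_{\R^3}\C\nabla z_j\cdot\nabla\phi=-\int_{D_j}(\A-\C)\nabla u_j\cdot\nabla\phi\qquad\text{for all }\phi\in\mathcal H .
\]
The fields $v=u_1-z_1$ and $w=u_2-z_2$ solve the Lam\'e system in $\Omega$ and are bounded in $H^1(\Omega)$. By \eqref{eq:z}, their total fields for $D_1$ and $D_2$ are $u_1$ and $u_2$, respectively. By \eqref{eq:al}, \eqref{eq:diff} and \eqref{eq:cancel},
\[
\langle(\Lambda_1-\Lambda_2)u_1,u_2\rangle=(S_1-S_2)(v-v_n,w)+(S_1-S_2)(v_n,w-w_n).
\]
The first claim follows from \eqref{eq:taylor} and the boundedness of $S_j$. For the second, use \eqref{eq:apriori} with a fixed small $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:opt}]
In the class $C^{k,\alpha}$ take $t=N^{-m}$. Since $\|Y_N\|_{C^{k,\alpha}}\le CN^m$ on the sphere, the graphs of $\partial D_j$ over their tangent planes are uniformly bounded in $C^{k,\alpha}$ on discs of a fixed radius. They vanish at the origin together with their gradients. So the norm in Definition \ref{def} is at most $C\rho_0^{1+\alpha}$, which is at most $M_0\rho_0$ for small $\rho_0$.

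In the Lipschitz class take $t=\kappa/N$. In frames with radial $x_3$-axis the graphs have Lipschitz constant at most $C(\kappa+\rho_0)$, which is at most $M_0$ for small $\kappa$ and $\rho_0$.

In both cases, given $\epsilon$, let $N$ be the least integer for which the first bound of Lemma \ref{l:ex} is at most $\epsilon$. Then $N\le C|\log\epsilon|$, and \eqref{eq:dt} gives $d\ge c|\log\epsilon|^{-m}$.

In the analytic class take $t=e^{-N}$. The function $Y_N(x/|x|)$ is holomorphic and bounded by $e^{N/2}$ in a fixed complex neighbourhood of the unit sphere. By the holomorphic implicit function theorem, the sets $D_j$ are analytic with constants $\rho_0,M_0$ for small $\rho_0$ and large $N$. We have $d\ge ce^{-N}$, while $\|\Lambda_1-\Lambda_2\|\le Ce^{-N}2^{-N/2}$ by Lemma \ref{l:ex}. This gives the claim with $\gamma'=(1+\frac12\log2)^{-1}$.
\end{proof}

\begin{rem}
For $t=N^{-1-\alpha}$ these examples satisfy $\vartheta\le C(tN+d)\le CNd$ and $\|\Lambda_1-\Lambda_2\|\le Cd\,2^{-N/2}$. So the exponential in \eqref{eq:intro} cannot be replaced by a function of subexponential growth.
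\end{rem}

\section{Local data}\label{s:loc}

The rates of Theorem \ref{th:main} persist when $\epsilon$ is replaced by a power of $\epsilon$. They therefore extend to local data by the method of Alessandrini and Kim \cite{AK}, as was observed for \eqref{eq:old} in \cite[Remark 3.2]{ADMR}.

\begin{prop}
Assume in addition that $\partial\Omega$ is connected and that $\dist(D_j,\partial\Omega)\ge\rho_0$. Let $\Sigma\subset\partial\Omega$ be open and nonempty, and let $\epsilon_\Sigma$ be the norm of the bilinear form of $\Lambda_1-\Lambda_2$ on data supported in $\Sigma$. Then $\|\Lambda_1-\Lambda_2\|\le C\epsilon_\Sigma^\gamma$, where $C,\gamma$ also depend on $\Omega$ and $\Sigma$. Consequently Theorem \ref{th:main} holds under the hypothesis $\epsilon_\Sigma\le\epsilon$.
\end{prop}
\begin{proof}
Let $\widetilde\Omega$ be the union of $\Omega$ and a small ball, centred on $\Sigma$, whose closure meets $\partial\Omega$ only in $\Sigma$. Put $\Omega'=\{x\in\Omega:\dist(x,\partial\Omega)\ge\rho_0\}$. The open set $O=\widetilde\Omega\setminus\Omega'$ is connected. For $y\in O$, let $G_j(\cdot,y)$ be the Dirichlet Green matrix of $\C_j$ in $\widetilde\Omega$. It is the Kelvin matrix plus an $H^1$ correction. Define the matrix
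\[
F_{ll'}(y,w)=\int_K(\C_1-\C_2)\nabla G_1(\cdot,y)e_l\cdot\nabla G_2(\cdot,w)e_{l'} .
\]
It is bounded on compact subsets of $O\times O$, uniformly in the inclusions. By the symmetry of Green matrices, it solves the Lam\'e system in $y$ and in $w$.

Fix a closed ball $B\subset\widetilde\Omega\setminus\overline\Omega$. For $y\in B$ the trace of $G_j(\cdot,y)$ on $\partial\Omega$ is supported in $\Sigma$. So \eqref{eq:al} gives $|F|\le C\epsilon_\Sigma$ on $B\times B$. We iterate the three-spheres inequality for the Lam\'e system (see \cite[Section 7]{ADMR}), first in $y$ and then in $w$. This gives $|F|\le C\epsilon_\Sigma^\gamma$ on any fixed compact subset of $O\times O$.

Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\Omega'$, and let $u_j$ solve $\dv(\C_j\nabla u_j)=0$ in $\Omega$. Then $b_j=-\dv(\C_j\nabla(\chi u_j))$ is supported in a fixed compact subset of $O$. Moreover $\|b_j\|_{L^2}\le C\|u_j\|_{H^1(\Omega)}$ and $\chi u_j=\int G_j(\cdot,y)b_j(y)\,dy$. By \eqref{eq:al},
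\[
\langle(\Lambda_1-\Lambda_2)u_1,u_2\rangle=\iint b_1(y)\cdot F(y,w)b_2(w)\,dy\,dw,
\]
and the estimate follows.
\end{proof}

\section{Metric lemmas, proofs}\label{s:metp}

\begin{proof}[Proof of Lemma \ref{l:conn}]
If $U$ is a bounded Lipschitz domain with constants $1,M_0$, then $\{x\in U:\dist(x,\partial U)>h\}$ is connected for $h\le h_0(M_0)$; see \cite[Section 5]{ARRV} and \cite[Lemma 11.1]{ADMR}. Applying this to the exterior of $\overline D$ within a large ball gives the first claim.

If $d\le h_0$, the set $\{\dist(\cdot,D_1)>d\}$ is connected and unbounded, and it does not meet $\partial D_2$. So it does not meet $D_2$. This gives the inclusion in \eqref{eq:near}, and the same holds with the indices exchanged. It follows that $D_1\triangle D_2$ lies within distance $d$ of $\partial D_1\cup\partial D_2$. The measure bound now follows from the Lipschitz regularity of the boundaries.
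\end{proof}

\begin{proof}[Proof of Lemma \ref{l:comp}]
The convergence and the regularity of the limit are the standard compactness of uniformly Lipschitz sets \cite[Section 2.4]{HP}. The limit is nonempty because each $D_n$ contains a ball of a fixed radius. Two points outside $\overline D$ lie in $\{\dist(\cdot,D_n)>h\}$ for some $h\in(0,h_0]$ and all large $n$. By Lemma \ref{l:conn} they are joined by a path in that set, and for large $n$ the path avoids $\overline D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:chart}]
We may assume $d>0$. Let $P_j\in\partial D_j$ with $|P_1-P_2|\le2d$, and let $d\le r\le1/4$. Within $B_r(P_1)$, the set $D_j$ differs from the half-space $\{(x-P_1)\cdot\nu_j(P_j)<0\}$ by a set of measure at most $C(r^{3+\alpha}+dr^2)$. Together with \eqref{eq:near}, this gives
\[
|\nu_1(P_1)-\nu_2(P_2)|\le C(r^\alpha+d/r).
\]
The choice $r=d^{1/(1+\alpha)}$ proves \eqref{eq:theta} for $k=1$.

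In particular, for small $d$, a local frame of $D_2$ at a point nearest to $P$ has its origin and its $x_3$-axis close to those of the frame of $D_1$ at $P$. By the implicit function theorem, $D_2$ is a subgraph in the latter frame, in a ball of fixed radius $2r_0$. We can take $r_0$ and $d_0$ so small that $|\nabla\varphi_j|\le1$. If the inclusions are of class $C^{k,\alpha}$, then $\varphi_2$ is uniformly bounded in $C^{k,\alpha}$. If they are analytic, then $\varphi_1,\varphi_2$ are holomorphic and uniformly bounded in a fixed complex neighbourhood of $\overline{B'_{r_0}}$.

For $|x'|<r_0$, the point $(x',\varphi_1(x'))$ is within distance $d$ of the graph of $\varphi_2$. Hence $|\psi|\le\sqrt2\,d$. By the definition of $\vartheta$, the normals at $(x',\varphi_1(x'))$ and $(x',\varphi_2(x'))$ differ by at most $\vartheta$. This gives \eqref{eq:psi}.

It remains to prove \eqref{eq:theta} for $k\ge2$ and in the analytic class. In the frame at $P_1$ we have $P_2=(x',\varphi_2(x'))$ with $|x'|\le2d$, and so
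\[
|\nu_1(P_1)-\nu_2(P_2)|\le|\nabla\varphi_2(x')|\le|\nabla\psi(x')|+Cd .
\]
In the class $C^{k,\alpha}$, interpolation between $|\psi|\le2d$ and $\|\psi\|_{C^{k,\alpha}}\le C$ gives $|\nabla\psi|\le Cd^{1-1/(k+\alpha)}$. In the analytic class, apply the two-constants theorem on the complex lines through $x'$ in the coordinate directions. It gives $|\psi(x'+\zeta e_i)|\le Cd^{1-C|\im\zeta|}$ for $|\zeta|\le c$. Cauchy's estimate on a circle of radius $c/|\log d|$ then yields $|\nabla\psi(x')|\le Cd|\log d|$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Al} G. Alessandrini, Stable determination of conductivity by boundary measurements, \emph{Appl. Anal.} 27 (1988), 153--172.

\bibitem{ADC} G. Alessandrini, M. Di Cristo, Stable determination of an inclusion by boundary measurements, \emph{SIAM J. Math. Anal.} 37 (2005), 200--217.

\bibitem{ADMR} G. Alessandrini, M. Di Cristo, A. Morassi, E. Rosset, Stable determination of an inclusion in an elastic body by boundary measurements, \emph{SIAM J. Math. Anal.} 46 (2014), 2692--2729. Numbering refers to arXiv:1306.3349.

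\bibitem{AK} G. Alessandrini, K. Kim, Single-logarithmic stability for the Calder\'on problem with local data, \emph{J. Inverse Ill-Posed Probl.} 20 (2012), 389--400.

\bibitem{AR} G. Alessandrini, L. Rondi, Optimal stability for the inverse problem of multiple cavities, \emph{J. Differential Equations} 176 (2001), 356--386.

\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset, S. Vessella, The stability for the Cauchy problem for elliptic equations, \emph{Inverse Problems} 25 (2009), 123004.

\bibitem{Aetal} A. Aspri, E. Beretta, E. Francini, A. Morassi, E. Rosset, E. Sincich, S. Vessella, Lipschitz stability for polyhedral elastic inclusions from partial data, arXiv:2508.06241.

\bibitem{BFV} E. Beretta, E. Francini, S. Vessella, Uniqueness and Lipschitz stability for the identification of Lam\'e parameters from boundary measurements, \emph{Inverse Probl. Imaging} 8 (2014), 611--644.

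\bibitem{DD} H. Diao, U. Durdiev, Logarithmic stability for the inverse boundary problem in three-dimensional isotropic elasticity, arXiv:2610.24053.

\bibitem{DCR} M. Di Cristo, L. Rondi, Examples of exponential instability for elliptic inverse problems, arXiv:math/0303126.

\bibitem{EGH} S. Eberle-Blick, H. Garde, N. Hyv\"onen, Direct reconstruction of general elastic inclusions, arXiv:2507.04831.

\bibitem{FMRS} S. Foschiatti, A. Morassi, E. Rosset, E. Sincich, Identification of an inclusion from local Cauchy data for time-harmonic elastic waves, arXiv:2606.16381.

\bibitem{GHP} H. Garde, N. Hyv\"onen, V. Pohjola, Reconstruction of shear modulus inclusions in elastostatics via divergence-free localization, arXiv:2608.12141.

\bibitem{HP} A. Henrot, M. Pierre, \emph{Shape Variation and Optimization}, European Mathematical Society, 2018.

\bibitem{INT} M. Ikehata, G. Nakamura, K. Tanuma, Identification of the shape of the inclusion in the anisotropic elastic body, \emph{Appl. Anal.} 72 (1999), 17--26.

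\bibitem{Is} V. Isakov, On uniqueness of recovery of a discontinuous conductivity coefficient, \emph{Comm. Pure Appl. Math.} 41 (1988), 865--877.

\bibitem{LN} Y. Y. Li, L. Nirenberg, Estimates for elliptic systems from composite material, \emph{Comm. Pure Appl. Math.} 56 (2003), 892--925.

\bibitem{Ma} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, \emph{Inverse Problems} 17 (2001), 1435--1444.

\bibitem{MC} R. D. Mindlin, D. H. Cheng, Thermoelastic stress in the semi-infinite solid, \emph{J. Appl. Phys.} 21 (1950), 931--933.

\bibitem{MR} A. Morassi, E. Rosset, Stable determination of an inclusion in an inhomogeneous elastic body by boundary measurements, \emph{Rend. Istit. Mat. Univ. Trieste} 48 (2016), 101--120.

\bibitem{No} R. G. Novikov, New global stability estimates for the Gel'fand--Calderon inverse problem, \emph{Inverse Problems} 27 (2011), 015001.

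\bibitem{OAI} OpenAI, Global uniqueness for the smooth isotropic elasticity inverse problem, preprint, September 2026, github.com/openai/math.

\bibitem{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\end{thebibliography}
\end{document}
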